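\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\begin{document}
\title{Canonical finite-size scaling in the planar random-cluster model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the critical finite-size behavior of the square-lattice
random-cluster model with $1\le q<4$ at a fixed number of bonds, without a
scaling hypothesis. The largest difference between the canonical and grand
canonical wrapping probabilities in the critical window is determined up to
constant factors. For $2y_t\le d$ we prove an expansion of canonical
averages to all orders, with explicit coefficients and error bounds.
For $2y_t>d$ we prove that the ensembles are inequivalent, even at equal
mean density, and that the analytic background produces a nonzero correction
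with exponent $d-2y_t$. These results account for both branches of the
exponent $y_1=-|2y_t-d|$ predicted by Deng and Bl\"ote. For the Ising model
we obtain the amplitude of the $1/\ln L$ correction to a wrapping probability
in closed form.
\end{abstract}
\maketitle

A statistical system can be studied at a fixed chemical potential or at a
fixed number of particles. Away from criticality this choice affects local
averages only by terms of the order of the inverse volume \cite{LPV}.
At a critical point the effect is larger. The constraint can renormalize the
critical exponents \cite{MEF}, and Deng and Bl\"ote \cite{DB} predicted that
in a system of size $L$ it also generates corrections $L^{y_1}$ with
\begin{equation}
y_1=-|2y_t-d| ,
\label{y1}
\end{equation}
where $y_t$ is the thermal exponent and $d$ the dimension.
Hu, Bl\"ote and Deng \cite{HBD} developed this prediction for percolation,
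including higher powers of $L^{y_1}$. Hu and Deng \cite{HD} treated the
random-cluster model. They argued that wrapping probabilities take new
limiting values when $2y_t>d$, and fitted the amplitudes of the logarithmic
corrections in the Ising case.

These three works are supported by simulations, but their derivations assume
a scaling form for the canonical averages and expand it without control of
the remainder. The closest rigorous result known to us is a central limit
theorem for the critical Ising energy \cite{Jiang}, which does not resolve
individual values of the energy.

In this paper we prove the corresponding statements for the planar
random-cluster model, with amplitudes, error bounds at every order, and
matching lower bounds. The main step is a bound on all derivatives of
grand canonical averages in the critical window.

Each of the $2L^2$ edges of an $L\times L$ square lattice with periodic
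boundaries is open ($\omega_e=1$) or closed ($\omega_e=0$). A configuration
with $n$ open bonds and $N_{cl}$ clusters has weight $e^{\mu n}q^{N_{cl}}$.
We fix $1\le q<4$. The critical point is $\mu_c=\frac12\ln q$, where the bulk
bond density is $1/2$. With $Z$ the grand partition sum and $\av{\cdot}$ the
grand canonical average, we write
\begin{equation}
A^{(g)}(\mu)=\av{A},\quad
A^{(c)}(m)=\frac{\av{A\,\delta_{n,m}}}{\av{\delta_{n,m}}},\quad
A_k=\partial_\mu^kA^{(g)},\quad \kappa_k=\partial_\mu^k\ln Z .
\end{equation}
The canonical average $A^{(c)}$ does not depend on $\mu$. We call $\mu$ and
the integer $m$ {\em matched} if $\av{n}=m$.

Let $\Lambda_r(x)$ be the square box of radius $r\le L/4$ around $x$;
distances are taken in the maximum norm. For a box $B$, let $2B$ be the
concentric box of twice the radius, and so on. The {\em pattern} of $B$
records which of its boundary sites are connected by open bonds of $B$.
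An observable $A\ge0$ is {\em admissible} if it is increasing in $\omega$ and
there is a set $X$ of at most four marked sites such that, for every box
avoiding $X$, $A$ depends on the bonds in the box only through its pattern.
We may take $X$ nonempty. Connection events between marked sites are
admissible. So is the indicator $W$ that some open cycle winds around the
torus an odd number of times horizontally. Our expansions are linear in $A$
and uniform, so they also hold for sums of admissible observables.

For $q>1$, let $\Delta(r)$ be the difference between the probabilities that a
central bond of $\Lambda_r$ is open with wired and with free boundaries, at
$\mu_c$. This is the mixing rate of Ref.~\cite{DM}. For $q=1$, let
$\Delta(r)$ be the critical probability of four alternating arms from an edge
to distance $r$. We put $\Delta(0)=\Delta(1)$,
$\Delta(r,R)=\Delta(R)/\Delta(r)$, and
\begin{equation}
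T(r)=r^2\Delta(r),\qquad v(r)=\sum_{s=1}^{r}s\Delta(s)^2,\qquad
V(r)=r^2v(r).
\end{equation}
An omitted argument means $r=L$. The thermal scale $T$ plays the role of
$L^{y_t}$, and $V$ will turn out to be the order of the variance of $n$.
The parameter that controls the ensembles is
\begin{equation}
\eps=T^2/V\le2 .
\end{equation}
We work in the window $|\mu-\mu_c|\le K/T$, with $K$ fixed and $L$ large.
Positive constants $c,C$ may depend on $q$, $K$ and the order of an expansion,
and $\asymp$ means equality up to such factors. Let $D_K$ be the maximum of
$|W^{(c)}(m)-W^{(g)}(\mu)|$ over matched pairs in the window.

\head{Theorem 1.} {\em Suppose that $\eps\to0$ along a sequence of sizes.
For admissible $A$ and matched $\mu,m$ in the window,
\begin{equation}
A^{(c)}(m)\simeq
\frac{\int d\theta\,\exp\big[\sum_{k\ge2}\kappa_k(i\theta)^k/k!\big]
\sum_{k\ge0}A_k(i\theta)^k/k!}
{\int d\theta\,\exp\big[\sum_{k\ge2}\kappa_k(i\theta)^k/k!\big]}
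\label{all}
\end{equation}
in the following sense. Keep the Gaussian factor, expand the rest, integrate
term by term and divide the series. Assign the order $k/2$ to $A_k$ and
$k/2-1$ to $\kappa_k$. Then only integer orders occur. The terms of order
$j$, and the error made by omitting all orders $\ge j$, are $O(\eps^jA_0)$.
In particular,
\begin{equation}
A^{(c)}(m)=A_0-\frac{A_2}{2\kappa_2}+\frac{\kappa_3A_1}{2\kappa_2^2}
+O(\eps^2A_0).
\label{first}
\end{equation}
At the bulk critical density, with $\delta n=\av{n}-L^2$ and the right-hand
side taken at $\mu_c$,
\begin{equation}
A^{(c)}(L^2)=A_0-\frac{A_2+2A_1\delta n}{2\kappa_2}
+\frac{\kappa_3A_1}{2\kappa_2^2}+O(\eps^2A_0).
\label{crit}
\end{equation}
For $K$ large enough, $D_K\asymp\eps$.}

\medskip
Equation~(\ref{first}) has the form of the classical ensemble correction
\cite{LPV}. The theorem shows that it remains valid at criticality, with
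$\eps$ in place of the inverse volume.

When $\eps$ does not vanish, the correction in Eq.~(\ref{y1}) comes from the
analytic part of the density fluctuations. To isolate it we attach $\lambda$
dangling edges to every site, where $\lambda\ge0$ is a fixed integer.
In the grand ensemble these are occupied independently, with probability
$\rho'=1/(1+\sqrt q)$ at $\mu_c$, and they leave $A^{(g)}$ unchanged.
Let $A^{(c)}_\lambda(m)$ be the average when the total number of bonds on
the decorated lattice is $m+\lfloor\lambda\rho'L^2\rfloor$.

\head{Theorem 2.} {\em Suppose that $\eps\ge c$ along a sequence of sizes.
Let $A$ be admissible and put $y=(m-L^2)/T$.

(i) Every subsequence has a further subsequence along which
$T\av{\delta_{n,m}}_{\mu_c}\to p(y)$ and
$A^{(c)}(m)/A^{(g)}(\mu_c)\to\Phi(y)$, locally uniformly in $y$.
Both limits are real analytic, and $p>0$.

(ii) For $K$ large enough, $D_K\asymp1$.

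(iii) Along a subsequence as in (i), locally uniformly in $y$,
\begin{equation}
\frac{A^{(c)}_\lambda(m)-A^{(c)}(m)}{A^{(g)}(\mu_c)}
=\frac{L^2}{T^2}\left[\frac{\lambda\rho'(1-\rho')}{2}\,
\frac{(p^2\Phi')'}{p^2}+o(1)\right].
\label{back}
\end{equation}
For $A=W$, the function $(p^2\Phi')'$ has only isolated zeros.}

\medskip
Every sequence of sizes has a subsequence covered by one of the theorems.
Hence, for each $1\le q<4$ and $K$ large enough,
\begin{equation}
D_K\asymp\frac{L^2\Delta(L)^2}{\sum_{s\le L}s\Delta(s)^2}.
\label{main}
\end{equation}
Indeed, if the lower bound failed for every $K$, there would be sizes
$L_j\to\infty$ with $D_j/\eps\to0$, and a subsequence would contradict one
of the theorems. The upper bound follows in the same way. No knowledge of
critical exponents enters Eq.~(\ref{main}).

The proofs use the following known facts. For $q>1$ they are contained in
Refs.~\cite{DST,DMT,DM}, in particular in Theorem 1.6 of Duminil-Copin and
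Manolescu \cite{DM}; for $q=1$ see Refs.~\cite{Kesten,BN}. They hold at
scales up to the correlation length $\xi$, which obeys
$T(\xi)\asymp|\mu-\mu_c|^{-1}$. In our window $L\le C\xi$, and the remaining
bounded range of scales affects only the constants. The infinite-lattice
average at the given $\mu$ is denoted by $\phi$.

\noindent(a) Increasing functions are positively correlated (the FKG
inequality), for any boundary condition. Given any configuration outside
$2B$, an open circuit surrounds $B$ in $2B\setminus B$ with probability at
least $c$, and the distribution of the bonds in $B$ lies between $c\phi$ and
$C\phi$.

\noindent(b) $\Delta$ decreases to zero, and
$\Delta(r,R)\ge c(r/R)^{2-c}$. Thus $\sum_{|x|\le r}\Delta(|x|)\le CT(r)$.

\noindent(c) If $f$ depends on the bonds in $\Lambda_r$, $h$ on those outside
$\Lambda_R$, $R\ge2r$ and $\phi(f)=0$, then
$|\phi(fh)|\le C\Delta(r,R)\,\phi(|f|)\,\phi(|h|)$.

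\noindent(d) The probability $\pi_4(r,R)$ that two distinct clusters of the
annulus $\Lambda_R\setminus\Lambda_r$ cross it is at most
$C(r/R)^c\Delta(r,R)$ for $q>1$, and at most $C\Delta(r,R)$ for $q=1$.

\noindent(e) For $q>1$, the covariance of two bonds at distance $r$ is
$\asymp\Delta(r)^2$. For $q=1$, $\Delta(r)\le Cr^{-1-c}$. In both cases the
number of bonds in $\Lambda_r$ therefore has variance at least $cV(r)$
under $\phi$.

\noindent(f) There is a $K_0$ such that $W^{(g)}(\mu_c-K_0/T)\le1/4$ and
$W^{(g)}(\mu_c+K_0/T)\ge3/4$. This follows from the exponential decay, beyond
$\xi$, of open connections below $\mu_c$ and of dual connections above it.

\medskip
The number of clusters is the number of those that do not reach the boundary
of $B$ from inside, plus a function of the pattern of $B$ and the bonds
outside $B$. Given its pattern, the interior of $B$ is thus independent of
the exterior, with the same distribution on the torus as in the plane.
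Let $E_B$ be the average over this distribution. Then
\begin{equation}
\av{Ff}=\av{F\,E_Bf}
\label{EB}
\end{equation}
if $f$ depends on the bonds in $B$, and $F$ depends on them only through the
pattern. The first lemma shows that $E_B$ contracts functions with zero mean.

\head{Lemma 1.} {\em Let $f$ depend on the bonds in $\Lambda_r$, with
$\phi(f)=0$. For $B=\Lambda_R$ and $R=2^jr$,
$\phi(|E_Bf|)\le C\Delta(r,R)\,\phi(|f|)$.}

{\em Proof.} The case $R=r$ is trivial. Otherwise let $h$ be the sign of
$E_Bf$, so that $\phi(|E_Bf|)=\phi(fh)$. Let $h_s$ be the value of $h$ after
all bonds in $\Lambda_s$ are closed. Unless two clusters cross
$\Lambda_R\setminus\Lambda_s$, the pattern of $B$ does not depend on the bonds
in $\Lambda_s$. Since $h_R$ is constant,
\[
\phi(fh)=\phi[f(h-h_{2r})]+\sum_{s=2r,4r,\dots,R/2}\phi[f(h_s-h_{2s})].
\]
By (a), the first term is at most $C\pi_4(2r,R)\phi(|f|)$. For $q=1$ the
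others vanish. For $q>1$, by (c) and (d), they are bounded by
$C\Delta(r,s)\pi_4(2s,R)\phi(|f|)\le C(s/R)^c\Delta(r,R)\phi(|f|)$.
The sum over $s$ is geometric. \hfill$\square$

\head{Lemma 2.} {\em Let $A$ be admissible and let $4B$ avoid $X$.
If $u\ge0$ depends on the bonds in $B$ and $F\ge0$ on those outside $4B$,
then $\av{AFu}\asymp\av{AF}\,\phi(u)$.}

{\em Proof.} Condition on the bonds outside $4B$. Let $A^+$ be the value of
$A$ after all bonds in $2B$ are opened, and let $\chi$ indicate an open circuit
around $2B$ in $4B\setminus2B$. If $\chi=1$, the pattern of $4B$ does not depend
on the bonds in $2B$. Hence $A^+\chi\le A\le A^+$. Both bounds depend only on
bonds outside $2B$, and their averages are comparable by the FKG inequality
and the circuit estimate. The last part of (a) now gives the claim.
\hfill$\square$

\head{Lemma 3.} {\em For admissible $A$ and each fixed $k$,
\begin{align}
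|A_k|&\le CT^kA_0 , \label{Ak}\\
|\kappa_k|&\le CL^2\sum_{s\le L}s\Delta(s)^2T(s)^{k-2}\le CVT^{k-2}
\qquad(k\ge2). \label{kk}
\end{align}
Equation~(\ref{kk}) also holds, with $r$ in place of $L$, for the cumulants of
the number of bonds in $\Lambda_r$ under $\phi$.}

{\em Proof.} We fuse nearby bonds scale by scale, remove the mean of each fused
factor, and apply Lemma 1 to the rest. Introduce commuting variables with
$t_i^2=0$. Then $A_k$ is the sum, over all edges $e_1,\dots,e_k$, of the
coefficient of $t_1\cdots t_k$ in
\begin{equation}
\frac{\av{A\prod_i(1+t_i\omega_{e_i})}}{\av{\prod_i(1+t_i\omega_{e_i})}} .
\label{ratio}
\end{equation}
Fix the edges, and an endpoint $x_i$ of each. Call a scale $r=2^j$ with
$4\le r\le L/32$ {\em clean} if no distance among the points $x_i$ and the
marked sites lies in $[r/2,10r]$. At most $C$ scales are not clean.
At a clean scale the points fall into groups of diameter less than $r/2$,
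separated by more than $10r$. The clean scales form at most $C$ runs
$r_a,2r_a,\dots,R_a$, $a=1,2,\dots$, and the groups do not change within a run.
A group without marked sites is called {\em free}. For
$J\subset\{1,\dots,k\}$, let $\nu_b(J)$ be the number of free groups of run $b$
that meet $J$, and put
\[
t_J=\prod_{i\in J}t_i,\qquad
w_a(J)=\prod_{b\le a}\Delta(r_b,R_b)^{\nu_b(J)} .
\]
Because $\Delta(r,R)\le1$,
\begin{equation}
w_a(J)\,w_a(J')\le w_a(J\cup J') .
\label{super}
\end{equation}

Choose a point $x_S$ in each group $S$. We claim that, without changing
Eq.~(\ref{ratio}), the factors of each free group $S$ of run $a$ can be
replaced by
\begin{equation}
1+\sum_{\emptyset\ne J\subset S}t_Ju_J,\qquad
\phi(u_J)=0,\quad \phi(|u_J|)\le Cw_a(J),
\label{U}
\end{equation}
where $u_J$ depends on the bonds in $B_S=\Lambda_{R_a}(x_S)$.
To see this by induction, multiply the factors of the groups of run $a-1$
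that make up $S$; for $a=1$ use the original factors and $w_0=1$.
The product depends on bonds in $\Lambda_{r_a}(x_S)$. By (a) and
Eq.~(\ref{super}), its coefficient of $t_J$ has mean absolute value at most
$Cw_{a-1}(J)$. Divide the product by its $\phi$-average. This average is a
nonrandom polynomial with constant term 1, and it cancels in
Eq.~(\ref{ratio}). By Eq.~(\ref{super}) the division preserves the bounds, and
the coefficients with $J\ne\emptyset$ now have zero mean. All other factors
depend on bonds outside $B_S$, so Eq.~(\ref{EB}) allows us to apply $E_{B_S}$.
Lemma 1 then gives Eq.~(\ref{U}).

The factor of a group is left alone once the group joins a marked site or the
last run is reached. We end with one factor (\ref{U}) for each maximal free
group, and with the original factors of the points that were never free.
The boxes $4B_S$ of the maximal groups are disjoint and avoid $X$.
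Write $w$ for $w_a$ at the last run. By Lemma 2 and $\omega_e\le1$, the
coefficient of $t_J$ is bounded by $CA_0w(J)$ in the numerator of
Eq.~(\ref{ratio}), and by $Cw(J)$ in the denominator. By Eq.~(\ref{super}),
the coefficient of $t_1\cdots t_k$ in the ratio is bounded by
$CA_0w(\{1,\dots,k\})$.

Let $s_i$ be the distance from $x_i$ to $X\cup\{x_1,\dots,x_{i-1}\}$.
The point $x_i$ is the first member of a free group of run $b$ precisely when
$s_i>R_b$. These runs contain all but $C$ of the scales below $s_i$, so (b)
gives
\[
w(\{1,\dots,k\})=\prod_i\prod_{b:\,R_b<s_i}\Delta(r_b,R_b)
\le C\prod_i\Delta(s_i).
\]
Summing over $e_k$, then $e_{k-1}$, and so on, gives a factor $CT$ each time.
This proves Eq.~(\ref{Ak}).

For $\kappa_k$ we need the coefficient of $t_1\cdots t_k$ in the logarithm of
the denominator. Use no marked sites, number the points so that
$s=|x_1-x_2|$ is their diameter, and keep only the runs with $R_b<s$.
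Each of these has at least two groups. Every average that we divide out thus
lacks some $t_i$, and its logarithm does not contribute. The point $x_1$ now
starts a group in every run, so the coefficient is bounded by
$C\Delta(s)^2\prod_{i\ge3}\Delta(s_i)$. Summation over $x_3,\dots,x_k$ within
distance $s$ of $x_1$, and then over $x_2$ and $x_1$, gives Eq.~(\ref{kk}).
The same argument applies under $\phi$. \hfill$\square$

\medskip
To fix the number of bonds we also need the decay of its characteristic
function. Conditioning on blocks is a familiar route to such bounds
\cite{DT,CGN}. Here we condition on their patterns.

\head{Lemma 4.} {\em One has $\kappa_2\asymp V$. For admissible $A$,
$|\theta|\le\pi$ and $x=\theta\sqrt V$,
\begin{equation}
|\av{Ae^{i\theta n}}|\le CA_0\times
\begin{cases}e^{-c|x|}&\text{for all }x,\\
e^{-cx^2}&\text{if }x^2\le1/\eps.\end{cases}
\label{four}
\end{equation}
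If a box $B'$ has radius $\asymp L$ and contains $n_{B'}$ open bonds, then also
$\av{|E_{B'}e^{i\theta n_{B'}}|}\le Ce^{-c|x|}$.}

{\em Proof.} By the FKG inequality, the variance of a number of bonds does not
increase when the region is reduced. Also, a distribution bounded below by
$c\phi$ has variances at least $c$ times those of $\phi$. Hence (a) and (e)
give $\kappa_2\ge cV$, and Eq.~(\ref{kk}) gives the converse.

Let $B$ have radius $r=2^j\ge8$. With probability at least $c$, an open circuit
in $B\setminus\frac12B$ surrounds $\frac12B$. The outermost such circuit and
the bonds outside it determine the pattern of $B$, and leave a wired
random-cluster model inside. The two remarks above, applied to $\frac14B$,
show that the conditional variance of $n_B$ is then at least $cV(r)$.
Now draw a pattern from $\phi$, and let $Y$ be the difference of two
independent values of $n_B$ with that pattern. Its moments satisfy
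$\overline{Y^2}\ge cV(r)$ and, by Lemma 3, $\overline{Y^4}\le CV(r)^2$.
For $\psi_B=E_Be^{i\theta n_B}$ we find
\begin{equation}
\phi(1-|\psi_B|)\ge\tfrac12\phi(1-|\psi_B|^2)
=\tfrac12\,\overline{1-\cos\theta Y}\ge c\,\theta^2V(r),
\label{block}
\end{equation}
provided that $\theta^2V(r)\le c_0$ for a small constant $c_0$.
For $r=8$ this holds for all $|\theta|\le\pi$, since $|Y|=1$ with probability
at least $c$.

Take the largest $r=2^j$ between 8 and $L/100$ with $\theta^2V(r)\le c_0$, or
$r=8$ if there is none. Place at least $c(L/r)^2$ boxes of radius $r$ so that
the boxes $4B$ are disjoint and avoid $X$. Equation~(\ref{EB}), followed by
Lemma 2 with $u=1-|\psi_B|$ for each box in turn, gives
\[
|\av{Ae^{i\theta n}}|\le\Big\langle A\prod_B|\psi_B|\Big\rangle\le A_0e^{-cI},
\qquad I=\theta^2V(r)\frac{L^2}{r^2}=x^2\,\frac{v(r)}{v(L)} .
\]
If $r$ is the largest scale allowed, then $I\ge cx^2$. Otherwise
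$\theta^2V(r)\ge c$, so that $I\ge c(L/r)^2$. From (b),
\[
v(L)\le C(L/r)^2v(r),\qquad v(L)-v(r)\le C\eps\,(L/r)^2v(L).
\]
The first inequality gives $I\ge cx^2(r/L)^2$, and hence $I^2\ge cx^2$.
The second shows that $v(r)\ge v(L)/2$ or $(L/r)^2\ge c/\eps$, and hence
$I\ge c\min(x^2,1/\eps)$. This proves Eq.~(\ref{four}). For the last claim,
take $A=1$ and place the small boxes inside $B'$. \hfill$\square$

\medskip
We note one more consequence of Lemma 1. At $\mu_c$, self-duality gives
$\phi(\omega_e)=1/2$. Equation~(\ref{EB}), Lemma 1 and (a) then show that
$|\av{\omega_e}-1/2|\le C\Delta(L)$, that is,
\begin{equation}
|\delta n|\le CT .
\label{dn}
\end{equation}

\head{Proof of Theorem 1.} Normalize $A_0=1$, and put $\sigma^2=\kappa_2$ and
$M(z)=\av{Ae^{z(n-m)/\sigma}}$. Then
\begin{equation}
\av{A\,\delta_{n,m}}=\frac1{2\pi\sigma}\int_{-\pi\sigma}^{\pi\sigma}M(ix)\,dx .
\label{inv}
\end{equation}
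Fix $j$ and let $x_0^2=b\ln(1/\eps)$. By Lemma 4 we can choose $b$ so that the
range $|x|>x_0$ contributes $O(\eps^j)$ to the integral. For real $z$, the
entire function $F(z)=e^{-z^2/2}M(z)$ equals
\[
F(z)=A^{(g)}(\mu+z/\sigma)\,
\exp\Big[\ln\frac{Z(\mu+z/\sigma)}{Z(\mu)}-\frac{zm}{\sigma}-\frac{z^2}2\Big].
\]
Let $P_N(z)$ collect the terms of order less than $N/2$ in its formal
expansion. For real $|z|\le2x_0$ the shift $z/\sigma$ is $o(1/T)$, so Lemma 3
applies along it. Since $A_k/\sigma^k=O(\eps^{k/2})$ and
$\kappa_k/\sigma^k=O(\eps^{k/2-1})$, Taylor's theorem gives
$|F-P_N|\le C\eps^{N/3}$ and $F\le2$ on this interval.

Lemma 3 concerns real $\mu$ only, and we must pass to imaginary $z$.
Because $A\ge0$, we have $|M(z)|\le M({\rm Re}\,z)$. Hence
$|F-P_N|\le C\eps^{-2b}$ on the whole disk $|z|\le2x_0$. In either half disk,
the diameter has harmonic measure at least $1-(4/\pi)\arctan\frac12>1/3$ as
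seen from $ix$ with $|x|\le x_0$. The maximum principle for $\ln|F-P_N|$ gives
\[
|F(ix)-P_N(ix)|\le C\eps^{N/9-2b}\qquad(|x|\le x_0).
\]
This is $O(\eps^j)$ for large $N$. We may therefore replace $M(ix)$ in
Eq.~(\ref{inv}) by $e^{-x^2/2}P_N(ix)$ and integrate over the real line.
Terms of half-integer order are odd in $x$ and drop out. Division by the same
result for $A=1$ proves Eqs.~(\ref{all}) and (\ref{first}).
By Eqs.~(\ref{kk}) and (\ref{dn}), the chemical potential matched to $m=L^2$ is
$\mu_c-\delta n/\kappa_2+O(\eps^2/T)$. Substitution in Eq.~(\ref{first}) gives
Eq.~(\ref{crit}).

It remains to bound $D_K$ from below. Splitting the sum in Eq.~(\ref{kk}) at
$s=\eta L$ gives $|\kappa_3|\le C(\eta^c+\eta^{-2}\eps)VT$ for every $\eta<1$.
The term with $\kappa_3$ in Eq.~(\ref{first}) is thus $o(\eps)$.
By (f), $W_1\ge T/(4K_0)$ at some point with $T|\mu-\mu_c|\le K_0$.
Since $W\le1$, also $W_1\le T/(8K_0)$ at some point with
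$K_0\le T(\mu-\mu_c)\le3K_0$. Hence $|W_2|\ge cT^2$ somewhere in between.
By Eq.~(\ref{Ak}) with $k=3$, this persists on an interval of length $c/T$.
Over that interval $\av n$ changes by at least $cV/T\to\infty$, so it contains
matched values. For these, $|W^{(c)}-W^{(g)}|\ge c\eps$. \hfill$\square$

\head{Proof of Theorem 2.} Now $V\asymp T^2$. Unless stated otherwise,
averages are taken at $\mu_c$. Define
\[
a_L(y)=\frac1{2\pi A_0}\int_{-\pi T}^{\pi T}
e^{-ixy}\av{Ae^{ix(n-L^2)/T}}\,dx ,
\]
and let $p_L$ be the same function for $A=1$. At $y=(m-L^2)/T$ we have
$a_L=T\av{A\delta_{n,m}}/A_0$. By Lemma 4 both functions are analytic and
uniformly bounded in a fixed strip around the real axis. Along a subsequence
they converge locally uniformly, with all derivatives, to analytic functions
$a$ and $p$. By Eqs.~(\ref{kk}) and (\ref{dn}), $\av{e^{z(n-L^2)/T}}$ stays
bounded for each real $z$. Thus $p$ is a probability density, and the
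exponential moments converge to those of $p$.

To show that $p>0$, take two disjoint boxes $B_1,B_2$ of radius $\asymp L$.
Condition on their patterns and on all bonds outside them. Then
$(n-L^2)/T=Y_0+Y_1+Y_2$, where $Y_0$ is fixed and the variables
$Y_i=(n_{B_i}-\av{n_{B_i}})/T$, $i=1,2$, are independent. All three have
bounded mean squares, by the FKG inequality and Eqs.~(\ref{kk}) and (\ref{dn}).
By Markov's inequality and the last claim of Lemma 4, a set of conditions of
probability at least $1/2$ has the following properties: $|Y_0|\le C$, the
conditional second moments of $Y_1,Y_2$ are at most $C$, and their conditional
characteristic functions obey
$\int_{-\pi T}^{\pi T}e^{c|x|}|\psi_i(x)|\,dx\le C$.
Any sequence of such conditions with $L\to\infty$ has a subsequence along which
$Y_0$ converges and the rescaled point probabilities of $Y_1,Y_2$ converge
locally uniformly to analytic probability densities. These have only isolated
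zeros, so their convolution is positive everywhere. For bounded $y$, the
conditional probability of $n=m$ is therefore at least $c/T$, uniformly over
these conditions. This proves (i), with $\Phi=a/p$.

For (ii), let $\Psi=\lim W^{(c)}$. This is a positive multiple of $\Phi$ for
$A=W$, since (f) and Eq.~(\ref{Ak}) give $W^{(g)}(\mu_c)\ge c$.
Let $\mathbb E_z$ be the average with density proportional to $p(y)e^{zy}$.
Its mean $\bar y(z)$ is an increasing bijection of the real line, because
$p>0$. Moreover,
\[
G(z)\equiv\lim W^{(g)}(\mu_c+z/T)=\mathbb E_z\Psi .
\]
The function $G$ is analytic, nondecreasing, and nonconstant by (f), so it is
strictly increasing. If (ii) failed for every $K$, a diagonal subsequence
would give
\begin{equation}
\Psi(\bar y(z))=\mathbb E_z\Psi\qquad\text{for all }z ,
\label{harm}
\end{equation}
and $\Psi$ would be strictly increasing as well.

We exclude Eq.~(\ref{harm}) by a maximum principle. Shift $y$ so that
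$\bar y(0)=0$, and put $\beta=-\mathbb E_0[\,y\,|\,y<0]$. Let $h(y)=y$ for
$y\ge0$ and $h(y)=-\beta$ for $y<0$. The conditional mean
$\mathbb E_z[\,y\,|\,y<0]$ increases with $z$, so
$\mathbb E_zh\le\bar y(z)$ for $z\ge0$. Choose $\eta>0$ with
$\Psi(1)-\eta>\Psi(0)+\eta\beta$. Since $\Psi$ is bounded, $H=\Psi-\eta h$
attains its maximum at some $y^*\ge0$, and is strictly smaller for $y<0$.
For the $z\ge0$ with $\bar y(z)=y^*$, this implies $\mathbb E_zH<H(y^*)$.
But Eq.~(\ref{harm}) gives $\mathbb E_zH\ge\Psi(y^*)-\eta y^*=H(y^*)$.
The contradiction proves (ii).

For (iii), let $\zeta$ be the number of occupied dangling edges minus
$\lfloor\lambda\rho'L^2\rfloor$. With a bar denoting the binomial average
over $\zeta$,
\[
A^{(c)}_\lambda(m)/A_0=\overline{a_L(y-\zeta/T)}\,\big/\,
\overline{p_L(y-\zeta/T)} .
\]
The first four moments of $\zeta$ are $O(1)$,
$\lambda\rho'(1-\rho')L^2+O(1)$, $O(L^2)$ and $O(L^4)$.
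We have $1/T=o(L^2/T^2)$ by (b). Also $L^2/T^2=1/[\eps v(L)]\to0$, because
bounded $v$ would force $\eps\to0$. A Taylor expansion with a fourth-order
remainder gives Eq.~(\ref{back}), since $a''p-ap''=(p^2\Phi')'$.
Finally, let $A=W$ and suppose that $p^2\Phi'$ is constant. As $p$ and $\Phi$
are bounded, the constant is zero. Then $\Phi$ and $G$ are constant, contrary
to (f). The analytic function $(p^2\Phi')'$ therefore has only isolated zeros.
\hfill$\square$

\medskip
We now apply the theorems to the individual models. For $1<q<4$, a recent
preprint of Pei \cite{Pei} gives
\begin{equation}
\Delta(r,R)=(r/R)^{2-y_t+o(1)},\qquad
y_t=3-\frac{3\pi}{2\arccos(-\sqrt q/2)},
\label{yt}
\end{equation}
uniformly in $r$ as $R/r\to\infty$. It builds on an estimate of Liu, Wu and
Zhuang, and uses the convergence of the cluster boundaries to a conformal
loop ensemble as an input. We use Eq.~(\ref{yt}) only in cases (2) and (3).

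\noindent
(1) {\em Bond percolation.} By (e), $V\asymp L^2$ and
$\eps\asymp L^2\Delta(L)^2\le CL^{-c}$. Theorem 1 applies, and the ensemble
difference has exactly this order. The four-arm exponent $5/4$, which is a
theorem for the triangular site problem \cite{SW} and which we do not prove for
the square lattice, turns this into $y_1=-1/2$.

\noindent
(2) {\em The models with $1<q<2$.} Here $V\asymp L^2$, and Theorem 1 holds with
$\eps=L^{2y_t-2+o(1)}$. This is the first branch of Eq.~(\ref{y1}), with all
its higher powers.

\noindent
(3) {\em The models with $2<q<4$, including the 3-state Potts model.}
The sum $v(L)$ is dominated by $s\asymp L$, so $\eps\ge c$ and Theorem 2
applies. In terms of the bond density $\rho$, its scaling variable is
$y=(\rho-\frac12)L^{2-y_t+o(1)}$, in accordance with Fisher renormalization.
The correction (\ref{back}) has the order $L^{2-2y_t+o(1)}$, which is the
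second branch of Eq.~(\ref{y1}). It is linear in $\lambda$. Thus at most one of
the decorated lattices can approach a given scaling function faster than
$L^2/T^2$, although all of them have identical grand canonical averages.
The exception may well occur: the fits of Ref.~\cite{HD} give an amplitude
compatible with zero for the pure $q=3$ model, but not for its dilute version.

\noindent
(4) {\em The Ising model.} The energy density \cite{HS} gives
$\Delta(r)\asymp1/r$, so that Theorem 1 holds with $\eps\asymp1/\ln L$.
We can evaluate Eq.~(\ref{crit}) for $W$. Put $u=e^\mu$ and
$e^{2\tau}=u(u+2)/(2u+2)$, so that $\tau=0$ at $\mu_c$.
Kaufman's solution \cite{Kaufman,FF} reads
\[
Z=\tfrac12[u(u+1)(u+2)]^{L^2/2}(Z_1+Z_2+Z_3+Z_4).
\]
Here $Z_1$ and $Z_2$ are the products of $2\cosh(L\gamma_l/2)$ and of
$2\sinh(L\gamma_l/2)$ over odd $l$ with $0\le l<2L$, and $Z_3$ and $Z_4$ are
the same products over even $l$. The $\gamma_l$ satisfy
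$\sinh^2(\gamma_l/2)=\sin^2(\pi l/2L)+2\sinh^2\tau$. They are positive, except
that $\gamma_0$ has the sign of $\tau$.

An antiperiodic seam removes the configurations with $W=1$ from the cluster
expansion. It replaces the sum of the $Z_i$ by $Z_1\pm(Z_2-Z_3)-Z_4$,
according to its direction \cite{WH}. On a square torus $Z_2=Z_3$, and hence
\[
W^{(g)}=\frac{2f(1+g)}{\Sigma},\qquad \Sigma=1+2f+fg,\qquad
f=\frac{Z_2}{Z_1},\quad g=\frac{Z_4}{Z_3}.
\]
The functions $Z_1$ and $f$ are even in $t=L\tau$, and $g$ is odd.
Let dots denote $t$-derivatives at $t=0$, and put $\tau'=d\tau/d\mu$.
The prefactor of $Z$ contributes exactly $L^2$ to $\av n$ at $u=\sqrt2$, and
$\partial_\tau^2\gamma_l=8/\sinh\gamma_l$ at $\tau=0$ for $l\ne0$. Therefore
\[
\delta n=L\tau'\,\dot\Sigma/\Sigma,\qquad
\kappa_2=\frac4\pi(L\tau')^2\ln L+O(L^2).
\]
By Eq.~(\ref{kk}), $\kappa_3=O(L^3)$, so its term in Eq.~(\ref{crit}) is
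$O(\ln^{-2}L)$. The parities of $f$ and $g$ give
\[
\frac{W_2+2W_1\delta n}{(L\tau')^2}
=\frac{2\ddot f(1-W_0)}{\Sigma}+O(L^{-1})
=W_0(1-W_0)\frac{\ddot f}{f}+O(L^{-1}).
\]
As $L\to\infty$, $f$ tends to $\prod_l\tanh\sqrt{\pi^2l^2/4+2t^2}$, where $l$
runs over all odd integers. The errors in $f(0)$ and $\ddot f$ are $O(L^{-2})$.
Let $S=\sum_{l=1,3,\dots}1/(l\sinh\pi l)$. Differentiation of the product gives
$\ddot f/f=16S/\pi$, and expansion of its logarithm in powers of $e^{-\pi}$
gives $\ln f(0)=-2S$. By Jacobi's product formulas, $f(0)$ is the ratio
$\theta_4/\theta_3=2^{-1/4}$ of theta constants with nome $e^{-\pi}$.
Thus $\ddot f/f=(2/\pi)\ln2$, and Eq.~(\ref{crit}) becomes
\begin{equation}
W^{(c)}(L^2)=W_c-\frac{\ln2}{4}\,\frac{W_c(1-W_c)}{\ln L}+O(\ln^{-2}L),
\qquad W_c=\frac{2^{3/4}}{1+2^{3/4}} .
\label{ising}
\end{equation}
Numerically, $W_c\approx0.627115$ and the amplitude is about $-0.0405$.
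Hu and Deng \cite{HD} sampled the probability of any nonzero horizontal
winding, whose critical value $0.627139$ is almost the same. With that value
held fixed, they fitted the amplitude $-0.042(3)$.

\medskip
Table~\ref{tab} collects the results for these models.

The expansions extend to the magnetic quantities considered in Ref.~\cite{DB}.
Let $l_k$ be the sum of the $k$th powers of the cluster sizes. Each of $l_2$,
$l_2^2$ and $l_4$ is a sum of connection events with at most four marked sites.
Equations~(\ref{all})--(\ref{back}) therefore apply to the susceptibility
$\av{l_2}/L^2$, and to the averages in the Binder ratio
$Q=\av{l_2}^2/\av{3l_2^2-2l_4}$. Since $l_4\le l_2^2$, the relative error
bounds carry over to $Q$.

Some questions remain open. Our lower bounds concern $W$ as a function in the
critical window; at exactly the critical density we have proved a nonzero
amplitude only for $q=2$. For $q>2$ we have not shown that the limit $\Phi$ is
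independent of the subsequence, nor excluded slower corrections common to all
$\lambda$. The lattice gases of Ref.~\cite{DB} and models in higher dimensions
would require analogues of the estimates (a)--(f).

\begin{table}[h]
\caption{Summary of the results. The second column gives the order of the
largest ensemble difference in the critical window. For $q\le2$ the exponent
$y_1$ refers to this difference, and for $q>2$ to the correction in
Eq.~(\ref{back}). The entries for $q\ne1,2$ use Eq.~(\ref{yt}). The starred
value uses the four-arm exponent $5/4$.}
\label{tab}
\begin{center}
\begin{tabular}{||l|l|l||}
model & $D_K$ & $y_1$\\
\hline
bond percolation & $L^2\Delta(L)^2$ & $-1/2\,^*$\\
$1<q<2$ & $L^{2y_t-2+o(1)}$ & $2y_t-2$\\
Ising & $1/\ln L$ & $0$, see Eq.~(\ref{ising})\\
$2<q<4$ & $1$ & $2-2y_t$\\
$q=3$ Potts & $1$ & $-2/5$\\
\end{tabular}
\end{center}
\end{table}

\begin{thebibliography}{99}
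\bibitem{LPV} J. L. Lebowitz, J. K. Percus, and L. Verlet,
Phys. Rev. {\bf 153}, 250 (1967).
\bibitem{MEF} M. E. Fisher, Phys. Rev. {\bf 176}, 257 (1968).
\bibitem{DB} Y. Deng and H. W. J. Bl\"ote, arXiv:cond-mat/0508348.
\bibitem{HBD} H. Hu, H. W. J. Bl\"ote, and Y. Deng,
J. Phys. A {\bf 45}, 494006 (2012); arXiv:1210.3463.
\bibitem{HD} H. Hu and Y. Deng, Nucl. Phys. B {\bf 898}, 157 (2015);
arXiv:1507.00453.
\bibitem{Jiang} J. Jiang, arXiv:1908.06704, and the earlier work of
J. De Coninck cited there.
\bibitem{DM} H. Duminil-Copin and I. Manolescu,
Forum Math. Pi {\bf 10}, e23 (2022); arXiv:2011.15090.
\bibitem{DST} H. Duminil-Copin, V. Sidoravicius, and V. Tassion,
Commun. Math. Phys. {\bf 349}, 47 (2017).
\bibitem{DMT} H. Duminil-Copin, I. Manolescu, and V. Tassion,
Probab. Theory Relat. Fields {\bf 181}, 401 (2021).
\bibitem{Kesten} H. Kesten, Commun. Math. Phys. {\bf 109}, 109 (1987).
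\bibitem{BN} C. Garban, Appendix B in O. Schramm and S. Smirnov,
Ann. Probab. {\bf 39}, 1768 (2011); J. van den Berg and P. Nolin,
arXiv:2008.01606.
\bibitem{DT} R. L. Dobrushin and B. Tirozzi,
Commun. Math. Phys. {\bf 54}, 173 (1977).
\bibitem{CGN} F. Camia, C. Garban, and C. M. Newman,
Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 52}, 146 (2016).
\bibitem{Pei} Y. R. Pei, arXiv:2612.12312, Theorem 1.1.
\bibitem{SW} S. Smirnov and W. Werner, Math. Res. Lett. {\bf 8}, 729 (2001).
\bibitem{HS} C. Hongler and S. Smirnov, Acta Math. {\bf 211}, 191 (2013).
\bibitem{Kaufman} B. Kaufman, Phys. Rev. {\bf 76}, 1232 (1949).
\bibitem{FF} A. E. Ferdinand and M. E. Fisher,
Phys. Rev. {\bf 185}, 832 (1969).
\bibitem{WH} M.-C. Wu and C.-K. Hu, J. Phys. A {\bf 35}, 5189 (2002).
\end{thebibliography}
\end{document}
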